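\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Neutrino masses, dark matter and baryon asymmetry from three
right-handed neutrinos in the Krauss-Nasri-Trodden model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the three-loop neutrino mass model with two charged singlet
scalars and only three right-handed (RH) neutrinos can account for the baryon
asymmetry, together with the oscillation data and thermal dark matter. The
existing leptogenesis scenario for this model uses a fourth RH neutrino. Here
the asymmetry comes from the rare decay
$N_2\to\mu^\pm S_2^\pm S_1^\mp S_1^\mp$ of a long-lived RH neutrino, which
proceeds through the quartic coupling responsible for neutrino mass. At leading
order we bound its CP asymmetry from below, and the washout and the entropy
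release from above. We give an explicit point with non-degenerate RH neutrinos
that satisfies the MEG II limit and has a stable vacuum up to the heaviest mass.
The mechanism requires an initial, CP-symmetric population of $N_2$. Two percent
of the relativistic thermal abundance is enough, and the full thermal abundance
can give ten times the observed asymmetry.
\end{abstract}

\section{Introduction}

Neutrino masses, dark matter (DM) and the baryon asymmetry of the Universe all
require physics beyond the Standard Model (SM). The seesaw mechanism with
leptogenesis \cite{FY} explains the first and the third, usually at an
inaccessible scale. Radiative models connect the first two at much lower
energies. In the model of Krauss, Nasri and Trodden (KNT) \cite{KNT,CS}, two
charged singlets $S_{1,2}^\pm$ and RH neutrinos $N_i$ generate neutrino masses at
three loops, and the lightest RH neutrino is stable.

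Ahriche and Nasri \cite{AN} found that the model with three RH neutrinos fits
the oscillation data, the lepton flavor violation (LFV) limits and the relic
density. They also found that the electroweak phase transition can be strongly
first order. This is one of the conditions for electroweak baryogenesis, but
they did not obtain a baryon asymmetry. Later work tightened the LFV constraints
\cite{CHRV,SST1} and showed that most of the viable points lose vacuum stability
below the heaviest mass of the model \cite{HKV}. Leptogenesis has been realized
by adding heavy neutral scalars \cite{Gu}. The closest work to ours is that of
Seto, Shindou and Tsuyuki \cite{SST2}, who studied the decay
$N_2\to\ell^\mp S_2^\pm$. They found no successful point with three RH neutrinos,
and introduced a fourth.

In this paper we obtain the observed asymmetry with the original three. The
two-body decay conserves a generalized lepton number, and the plasma erases its
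asymmetry. However, in about one decay in $10^4$ the $S_2$ is produced far off
shell and converts as $S_2^-\to S_2^+S_1^-S_1^-$, changing this lepton number by
two units. The CP asymmetry of this channel survives if $N_2$ decays at a
temperature of a few hundred GeV. Avoiding washout by a late decay is a known
idea \cite{Racker,HPS}, and we share its usual assumption that the decaying
particle was populated earlier by some other interaction. Four-body decays have
also been used for leptogenesis in a different setting, that of a heavy scalar
coupled to off-shell seesaw neutrinos \cite{CIY}.

Section 2 presents the model and fits the neutrino data, and section 3 treats
the relic density. The washout is bounded in section 4 and the asymmetry is
derived in section 5. Vacuum stability and experimental signatures are discussed
in section 6, and section 7 concludes. We work at leading order in perturbation
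theory, and the numerical values follow from the closed formulas given in the
text.

\section{Neutrino Mass \& Mixing}

In terms of left-handed two-component fields, the new interactions are
\begin{align}
-\mathcal{L}={}&\Big\{h_{\alpha\beta}\nu_\alpha e_\beta S_1^+
+g_{i\alpha}N_ie^c_\alpha S_2^-+\tfrac12m_{N_i}N_iN_i
+\tfrac14\lambda_S(S_1^-S_2^+)^2+\mathrm{h.c.}\Big\}\nonumber\\
&+\sum_{i=1,2}\Big\{\mu_i^2|S_i|^2+\lambda_i|S_i|^2|\Phi|^2
+\tfrac12\eta_i|S_i|^4\Big\}+\eta_{12}|S_1|^2|S_2|^2 ,\label{L}
\end{align}
where $\Phi$ is the Higgs doublet, $h$ is antisymmetric, and $S_2$ and
$N_{1,2,3}$ are odd under a $Z_2$ symmetry. The couplings in the Lagrangian of
\cite{AN} are $f=h/2$ and $\lambda_s=\lambda_S/4$. We write
$\|h\|^2=\mathrm{Tr}\,h^\dagger h$. Antisymmetry implies
$\mathrm{Tr}(h^\dagger h)^2=\|h\|^4/2$.

The normalization of the neutrino mass differs between papers, so we derive it.
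The quartic vertex can be contracted with the four Yukawa vertices in four ways,
which cancels the $1/4$ in (\ref{L}). The diagram consists of two identical
triangles, each with a charged lepton mass insertion, joined by a Majorana
propagator. With Euclidean momenta, and up to an overall phase,
\begin{align}
(M_\nu)_{\alpha\beta}&=\frac{\lambda_S}{(16\pi^2)^3}\sum_iK_i\,w_{i\alpha}w_{i\beta},
\qquad w_{i\alpha}=\sum_\gamma h_{\alpha\gamma}m_\gamma g_{i\gamma},\label{Mnu}\\
K_i&=\int\frac{d^4q}{\pi^2}\frac{m_{N_i}}{q^2+m_{N_i}^2}
\left[\int\frac{d^4k}{\pi^2}
\frac{1}{k^2(k^2+m_{S_1}^2)((k+q)^2+m_{S_2}^2)}\right]^2 .
\end{align}
The loop function of \cite{AN} is $F=m_{S_2}K/8$. The prefactor in (\ref{Mnu}) is
twice that of \cite{AN}, and is smaller by $2\pi^3$ than the one printed in
\cite{SST1,SST2}. We therefore need larger couplings than those of \cite{SST2}.

We take $m_{S_2}\ll m_{S_1}$. The angular average of $1/(k+q)^2$ is
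$1/\max(k^2,q^2)$, which gives the known form \cite{SST1}
\begin{equation}
K=\frac{m_N}{m_{S_1}^2}\int_0^\infty\frac{\varphi(t)^2\,dt}{t(t+z)},\qquad
\varphi(t)=\ln(1+t)+t\ln\Big(1+\frac1t\Big),\qquad z=\frac{m_N^2}{m_{S_1}^2}.
\end{equation}
For $z\to0$ the integral is $4[\zeta(2)+\zeta(3)]=11.39$ \cite{SST2}. For large
$z$, integration by parts with $\varphi'=\ln(1+1/t)$ gives
$\int_0^z\varphi^2dt/t\simeq\frac13(1+\ln z)^3+2\zeta(3)+\zeta(2)-\frac56$. The
factor $z/(t+z)$ is a Fermi function of $\ln t$, so the Sommerfeld expansion
yields
\begin{equation}
m_NK=\frac{(1+\ln z)^3}{3}+\frac{\pi^2}{3}(1+\ln z)+2\zeta(3)+\zeta(2)-\frac56
+O\Big(\frac{\ln^2z}{z}\Big).\label{Kbig}
\end{equation}
Already at $z=29.5$, this agrees to $1\%$ with the value $m_{S_1}K/8=1.044$ found
numerically in \cite{SST1}.

We choose the Yukawa matrix
\begin{equation}
g=\begin{pmatrix}0&0&g_{1\tau}\\0&g_{2\mu}&0\\0&g_{3\mu}&g_{3\tau}\end{pmatrix},
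\qquad|g_{2\mu}|\ll1 .\label{g}
\end{equation}
Its first and third rows are the minimal texture of \cite{SST2}, and $N_2$ does
not contribute appreciably to $M_\nu$. The null vector
$(h_{\mu\tau},-h_{e\tau},h_{e\mu})$ of $h$ is also a null vector of $M_\nu$
\cite{CHRV}. For normal ordering we take it proportional to the first column of
the mixing matrix $U$, where
$M_\nu=U^*\,\mathrm{diag}(0,m_2,m_3)\,U^\dagger$. A symmetric matrix with this
null vector is determined by its $\mu\tau$ block. The data are therefore
reproduced if and only if
\begin{equation}
M_{\tau\tau}=Cm_\mu^2g_{3\mu}^2K_3,\qquad
\frac{M_{\mu\tau}}{M_{\tau\tau}}=-\frac{m_\tau g_{3\tau}}{m_\mu g_{3\mu}},\qquad
M_{\mu\mu}-\frac{M_{\mu\tau}^2}{M_{\tau\tau}}=Cm_\tau^2g_{1\tau}^2K_1,\label{fit}
\end{equation}
with $C=\lambda_Sh_{\mu\tau}^2/(16\pi^2)^3$. These equations fix $g_{3\mu}$,
$g_{3\tau}$ and $g_{1\tau}$ in turn. They leave $g_{2\mu}$, including its phase,
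free.

We use the best fit of \cite{NuFIT}: $s_{12}^2=0.308$, $s_{23}^2=0.470$,
$s_{13}^2=0.02215$, $\delta=212^\circ$, $m_2=8.65$~meV and $m_3=50.1$~meV. Then
$|U_{\alpha1}|^2=(0.677,0.112,0.211)$. With the Majorana phase that minimizes
$|M_{\tau\tau}|$,
\begin{equation}
|M_{\tau\tau}|=23.6~\mathrm{meV},\quad|M_{\mu\tau}|=27.4~\mathrm{meV},\quad
\Big|M_{\mu\mu}-\frac{M_{\mu\tau}^2}{M_{\tau\tau}}\Big|
=\frac{m_2m_3|U_{e1}|^2}{|M_{\tau\tau}|}=12.4~\mathrm{meV}.
\end{equation}
Our benchmark is
\begin{equation}
\begin{gathered}
m_{N_1}=160~\mathrm{GeV},\quad m_{S_2}=200~\mathrm{GeV},\quad
m_{S_1}=30~\mathrm{TeV},\\
m_{N_2}=300~\mathrm{TeV},\quad m_{N_3}=450~\mathrm{TeV},\quad
\lambda_S=4,\quad h_{\mu\tau}=1.5,
\end{gathered}\label{BM}
\end{equation}
which corresponds to $\lambda_s=1$ and $f_{\mu\tau}=0.75$. Equation (\ref{Kbig})
gives $m_{S_1}K_3=7.49$, and the fit gives
\begin{equation}
\begin{gathered}
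|h_{e\mu}|=0.84,\quad|h_{e\tau}|=0.61,\quad\|h\|^2=6.65,\\
|g_{3\mu}|=1.93,\quad|g_{3\tau}|=0.13,\quad
|g_{1\tau}|^2m_{N_1}=136~\mathrm{GeV},
\end{gathered}\label{BM2}
\end{equation}
so that $|g_{1\tau}|=0.92$. We neglect the running between the heavy masses and
the weak scale, which can be absorbed in shifts of these parameters.

Since $g_{ie}=0$, only $S_1$ contributes to $\mu\to e\gamma$ at one loop
\cite{SST1}:
\begin{equation}
B(\mu\to e\gamma)=\frac{\alpha_{em}|h_{e\tau}h_{\mu\tau}|^2}{768\pi G_F^2m_{S_1}^4}
=2.3\times10^{-14}.\label{meg}
\end{equation}
This is below the MEG II limit of $1.5\times10^{-13}$ \cite{MEG}. The light
state $N_1$ couples to a single flavor, so all other LFV amplitudes are also
suppressed by a heavy mass. The radiative $\tau$ branching ratios are below
$10^{-14}$. The corrections to lepton universality are of order
$|h_{\mu\tau}|^2/(4\sqrt2G_Fm_{S_1}^2)=4\times10^{-5}$.

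\section{Dark Matter}

The DM particle $N_1$ annihilates to $\tau^+\tau^-$ through $S_2$ exchange, with
$\langle\sigma v\rangle=\sigma_0T/m_{N_1}$ and \cite{CS,AN}
\begin{equation}
\sigma_0=\frac{|g_{1\tau}|^4m_{N_1}^2(m_{N_1}^4+m_{S_2}^4)}
{8\pi(m_{N_1}^2+m_{S_2}^2)^4}=9.0\times10^{-8}~\mathrm{GeV}^{-2}.\label{sig}
\end{equation}
The standard $p$-wave freeze-out formula is \cite{KT}
\begin{equation}
\Omega_{N_1}h^2\simeq\frac{2.14\times10^9\,x_f^2~\mathrm{GeV}^{-1}}
{\sqrt{g_*}M_{Pl}\sigma_0},\qquad x_f=\ln A-\tfrac32\ln\ln A,\qquad
A=\frac{0.152\,M_{Pl}m_{N_1}\sigma_0}{\sqrt{g_*}},
\end{equation}
where $M_{Pl}=1.22\times10^{19}$~GeV. For $g_*=86$ we find $x_f=23.7$ and
$\Omega_{N_1}h^2\simeq0.12$, as observed \cite{Planck}. Coannihilation is
negligible, because $n_{S_2}/n_{N_1}\simeq4\times10^{-3}$ at freeze-out.

Freeze-out takes place at $T\simeq7$~GeV, about $10^3$ lifetimes of $N_2$ into
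the history described below. The DM particles and the entropy produced by $N_2$
decays have thermalized long before, and do not affect the relic density.

\section{Lepton Number \& Washout}

We extend lepton number to the new fields by
\begin{equation}
L(N_i)=0,\qquad L(S_2^-)=1,\qquad L(S_1^-)=2 .
\end{equation}
Every term in (\ref{L}) conserves $L$, including the Majorana masses, except for
the $\lambda_S$ term. Hence $X=B-L$ can change only through $\lambda_S$.

At temperatures of a few hundred GeV the plasma contains the SM particles, $S_2$
and $N_1$. We take $g_*=110.5$ and write $H_r(T)=1.66\sqrt{g_*}\,T^2/M_{Pl}$ for
the expansion rate due to radiation. We choose small positive portal couplings
$\lambda_{1,2}$, so that sphalerons decouple as in the SM, at
$T_{sph}\simeq132$~GeV \cite{DRT}. The SM Yukawa interactions and
$S_2\leftrightarrow N_1\tau$ are in equilibrium. So are the reactions that change
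lepton flavor through $S_1$ exchange. For example, $\nu_e\mu\to\nu_\tau\mu$ has the
cross section $|h_{e\mu}h_{\mu\tau}|^2s/(16\pi m_{S_1}^4)$, and thus the rate
\begin{equation}
\Gamma_{fl}\simeq\frac{3|h_{e\mu}h_{\mu\tau}|^2T^5}{2\pi^3m_{S_1}^4},
\end{equation}
which is still $10^5H_r$ at $T_{sph}$.\footnote{The ratio is similar at the
benchmark of \cite{SST2}. That scenario relies on a stored electron asymmetry,
and its Boltzmann equations do not contain this reaction. Our results do not
depend on that scenario.} The asymmetry of the two-body decay
$N_2\to\mu^\mp S_2^\pm$ carries no $X$. It is removed by
$\mu^-S_2^+\leftrightarrow\mu^+S_2^-$, whose rate
$|g_{3\mu}|^4T^3/(8\pi^3m_{N_3}^2)$ exceeds $10^7H_r$.

Each species therefore has the chemical potential $X_a\mu_X+Y_a\mu_Y$, where
$Y_a$ is its hypercharge. Let $k_S\in[0,2]$ be the statistical weight of $S_2$,
with $k_S=2$ in the massless limit. In units of $T^2/6$,
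\begin{equation}
\begin{gathered}
n_X=(13+k_S)\mu_X+(8+k_S)\mu_Y,\qquad n_B=4\mu_X+2\mu_Y,\\
n_Y=(8+k_S)\mu_X+(11+k_S)\mu_Y .
\end{gathered}
\end{equation}
The neutrality condition $n_Y=0$ gives
\begin{equation}
\chi\equiv\frac{n_X}{\mu_X}=\frac{79+8k_S}{11+k_S}\,\frac{T^2}{6}\geq\frac{79}{66}T^2,
\qquad c\equiv\frac{n_B}{n_X}=\frac{28+2k_S}{79+8k_S}\geq0.33 .\label{chi}
\end{equation}
Electroweak breaking lowers $c$ by about $10\%$ \cite{HT}, and we use $c=0.3$.

At $T\sim m_{S_1}$ the fast reaction $S_1^-S_2^+\leftrightarrow S_1^+S_2^-$ erases
any earlier value of $X$. We will need the washout rate only for $T\leq400$~GeV,
where real $S_1$ particles are suppressed by $e^{-75}$. Integrating out $S_1$
gives $-\mathcal{L}\supset\mathcal{O}+\mathcal{O}^\dagger$ with
\begin{equation}
\mathcal{O}=\frac{\lambda_S}{4m_{S_1}^4}(JS_2^+)^2,\qquad
J=h_{\alpha\beta}\nu_\alpha e_\beta .
\end{equation}
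The other $X$-violating operators are suppressed by further loops or heavy
masses. In particular, the neutrino mass operator matters only above
$10^{12}$~GeV. The equilibrium rate per volume of transitions with $\Delta X=2$
is $\gamma=\int d^4x\,\langle\mathcal{O}(x)\mathcal{O}^\dagger(0)\rangle$, and
detailed balance gives the washout rate $\Gamma_W=4\gamma/(\chi T)$.

All crossed channels can be bounded together. The integral $\gamma$ is unchanged
by the shift $t\to t-i/2T$. After this shift every incoming or outgoing particle
has the weight $1/[2\sinh(E/2T)]$ if it is a boson, and
$1/[2\cosh(E/2T)]\leq e^{-E/2T}$ if it is a fermion. Let $D(x)$ and $G(x)$ be the
shifted two-point functions of $S_2$ and $J$, both of which are real. The scalar
contractions give $2D^2$. The fermion contractions, including exchange, give
$2G^2[1-\mathrm{Tr}(h^\dagger h)^2/(2\|h\|^4)]=\frac32G^2$. Therefore
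\begin{equation}
\gamma=\frac{3|\lambda_S|^2}{16m_{S_1}^8}\int d^4x\,D^2G^2,\qquad
|D(x)|\leq\int_0^\infty\frac{E\,dE}{4\pi^2\sinh(E/2T)}=\frac{T^2}{4},
\end{equation}
where we used the fact that a mass for $S_2$ only lowers $D(0)$.

The Fourier transform $\tilde G(\omega,\mathbf{p})$ is the weighted phase space
integral of the squared matrix element $\|h\|^2|p^2|$. For timelike $p$ the phase
space is $1/8\pi$ and $E_1+E_2=|\omega|$. For spacelike $p$ there are two choices
of the incoming lepton, each with the measure $dE_1/(8\pi|\mathbf{p}|)$ and
$E_1+E_2\geq|\mathbf{p}|$. Thus
\begin{equation}
0\leq\tilde G\leq\frac{\|h\|^2|p^2|}{8\pi}\times
\begin{cases}e^{-|\omega|/2T},&p^2>0,\\
(2T/|\mathbf{p}|)\,e^{-|\mathbf{p}|/2T},&p^2<0.\end{cases}
\end{equation}
By Parseval's identity, the timelike and spacelike regions contribute at most
$3\|h\|^4T^8/\pi^5$ and $2\|h\|^4T^8/\pi^5$ to $\int d^4x\,G^2$. Together with
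(\ref{chi}), this gives
\begin{equation}
\gamma\leq\frac{15|\lambda_S|^2\|h\|^4T^{12}}{256\pi^5m_{S_1}^8},\qquad
\Gamma_W\leq6.4\times10^{-4}\,\frac{|\lambda_S|^2\|h\|^4T^9}{m_{S_1}^8}
\equiv7H_r(T)\Big(\frac{T}{T_W}\Big)^7 .\label{GW}
\end{equation}
For the benchmark, $T_W=546$~GeV. There is thus a range of temperatures,
$T_{sph}<T\lesssim400$~GeV, in which $X$ is nearly conserved and sphalerons are
still active.

\section{CP Violation \& Baryon Asymmetry}

We assume $2m_{S_1}<m_{N_2}<m_{N_3}$, write $M=m_{N_2}$, and neglect $m_{S_2}$ and
$T$ in the decay. The total width is dominated by the two-body modes,
$\Gamma_2=|g_{2\mu}|^2M/16\pi$. The leading modes that change $X$ are
\begin{equation}
N_2(p)\to\mathcal{F}=\mu^+(\ell)\,S_2^+(k)\,S_1^-S_1^-,\qquad X(\mathcal{F})=-2,
\end{equation}
and its conjugate. The subsequent decays of the scalars conserve $X$, so the
charge produced per decay is
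$\epsilon=2(\Gamma_{\bar{\mathcal{F}}}-\Gamma_{\mathcal{F}})/\Gamma_2$.

Let $Q$ be the momentum of the $S_1$ pair, $s=(p-\ell)^2$ and $s'=(p-k)^2$. For a
Dirac matrix $O$, let $[O]=\bar u(\ell)P_RO\,u(p)$. The tree amplitude, in which a
virtual $S_2^-$ converts into three scalars, is
\begin{equation}
\mathcal{A}_0=-g_{2\mu}^*\lambda_S^*\frac{[1]}{s},\qquad
\sum_{\rm spins}|\mathcal{A}_0|^2=|g_{2\mu}\lambda_S|^2\,\frac{2\ell\cdot p}{s^2},
\qquad2\ell\cdot p=M^2-s.\label{tree}
\end{equation}
The phase space, with the factor for identical particles, is
\begin{equation}
d\Phi_4=\frac12\,\frac{dQ^2}{2\pi}\,\frac{\sqrt{1-4m_{S_1}^2/Q^2}}{8\pi}\,
\frac{ds\,ds'}{128\pi^3M^2},\qquad\frac{M^2Q^2}{s}\leq s'\leq M^2+Q^2-s .
\end{equation}
With $\rho=4m_{S_1}^2/M^2$, the branching ratio into $\mathcal{F}$ or
$\bar{\mathcal{F}}$ is
\begin{equation}
B_4=\frac{|\lambda_S|^2}{512\pi^4}\int_\rho^1dq\,\sqrt{1-\frac{\rho}{q}}
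\int_q^1dv\,\frac{(1-v)^2(v-q)}{v^3}.
\end{equation}
The inner integral equals $\frac{1}{2q}+2-\frac52q+(2+q)\ln q$. Using
$\sqrt{1-\rho/q}\geq1-\rho/q$, we obtain
\begin{equation}
B_4\geq\frac{|\lambda_S|^2}{512\pi^4}
\left[\frac{1-\rho^2}{2}\ln\frac1\rho+\rho\ln^2\rho-2(1-\rho)^2\right].\label{B4}
\end{equation}
For the benchmark, $\rho=0.04$ and $B_4\geq5.7\times10^{-5}$.

An asymmetry at order $|\lambda_S|^2$ is compatible with the Nanopoulos-Weinberg
theorem \cite{NW}, because $N_2$ also has decays that conserve $X$. It is enough
that $X$ changes between the cut and the final state \cite{AR}. With the texture
(\ref{g}), a one-loop diagram has a coupling phase different from that of
$\mathcal{A}_0$ only if it is proportional to $g_{2\mu}g_{3\mu}^{*2}\lambda_S^*$.
It must then contain the subprocess $\mu^-S_2^+\to\mu^+S_2^-$, or a crossing of it,
mediated by the Majorana mass of $N_3$. The corresponding factor is
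\begin{equation}
ig_{3\mu}^{*2}P_R\,\{\Delta(P^2)+\Delta(P'^2)\},\qquad
\Delta(P^2)=\frac{m_{N_3}}{m_{N_3}^2-P^2},
\end{equation}
where $P$ and $P'$ are the $N_3$ momenta in the two pairings of leptons with
scalars. The final $S_2^+$ is attached either to the quartic vertex or to the
$N_2$ vertex, so there are two classes of diagrams.

(a) $N_2$ decays to $\mu^-(r)S_2^+(p-r)$. This pair rescatters into the final
$\mu^+$ and a virtual $S_2^-$, which converts as in the tree diagram. The two
pairings are the self-energy and vertex diagrams.

(b) $N_2$ decays to the final $S_2^+$ and a virtual $\mu^-$, which turns into
$\mu^+S_2^-(r')S_2^-(Q-r')$. The two scalars rescatter into $S_1^-S_1^-$. The two
pairings are equal and cancel the symmetry factor $1/2$.

Cuts through $N_3$ are closed, since $m_{N_3}>M$. Each diagram therefore has one
cut, through the pair that rescatters. For a massless pair of total momentum $P$,
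the absorptive part of $\int d^4r\,(2\pi)^{-4}f(r)/[r^2(P-r)^2]$ is
$(i/16\pi^2)\,i\pi\langle f\rangle$, where $\langle\cdot\rangle$ is the average over
the two-body phase space. The absorptive amplitudes are then
\begin{align}
\mathcal{A}_a&=-\frac{ig_{2\mu}g_{3\mu}^{*2}\lambda_S^*}{16\pi s}
\Big\langle[\slashed{r}]\,\big\{\Delta(M^2)+\Delta(-2\ell\cdot(p-r))\big\}\Big\rangle,\\
\mathcal{A}_b&=-\frac{ig_{2\mu}g_{3\mu}^{*2}\lambda_S^*}{16\pi s'}\,
[\slashed{p}-\slashed{k}]\,\big\langle\Delta(2\ell\cdot r')\big\rangle .
\end{align}
The conjugate decay is obtained by conjugating the couplings. The spin sum
$\sum[\slashed{r}][1]^*=2M\ell\cdot r$ is real, so the dispersive parts cancel in
the difference. With $\phi=2\arg(g_{3\mu}/g_{2\mu})$,
\begin{align}
\sum_{\rm spins}\big(|\mathcal{A}|^2-|\bar{\mathcal{A}}|^2\big)
=\frac{|g_{2\mu}g_{3\mu}\lambda_S|^2M\sin\phi}{4\pi}\bigg\{&
\frac{\big\langle2\ell\cdot r\,\{\Delta(M^2)+\Delta(-2\ell\cdot(p-r))\}\big\rangle}{s^2}
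\nonumber\\
&+\frac{2\ell\cdot Q\,\langle\Delta(2\ell\cdot r')\rangle}{ss'}\bigg\}.\label{diff}
\end{align}
As a check, at $s\to0$ the ratio of the first line to (\ref{tree}) reproduces the
usual two-body vertex and self-energy functions \cite{CRV}, with the latter
halved because the loop contains $SU(2)$ singlets.

Every argument of $\Delta$ in (\ref{diff}) lies in $[-M^2,M^2]$, where $\Delta$ is
positive and increasing. The three terms in the braces are therefore positive
throughout phase space and cannot cancel. We drop the last one, replace the
second $\Delta$ by $\Delta(-M^2)$, and use $\langle2\ell\cdot r\rangle=\ell\cdot p$.
What remains is proportional to (\ref{tree}), and so
\begin{equation}
\epsilon=-\epsilon_0\sin\phi,\qquad
\epsilon_0\geq\frac{|g_{3\mu}|^2}{4\pi}\,
\frac{m_{N_2}m_{N_3}^3}{m_{N_3}^4-m_{N_2}^4}\,B_4 .\label{eps}
\end{equation}
For the benchmark, $\epsilon_0\geq1.4\times10^{-5}$. This does not depend on
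$|g_{2\mu}|$. It is controlled by $\lambda_S$ and $g_{3\mu}$, which the neutrino
masses already require to be large.

We now follow the decays in the expanding Universe. Let $Y_2$ be the ratio of the
$N_2$ number density to the entropy density when $N_2$ is non-relativistic but has
not yet decayed. Define $x=\Gamma_2t$, and define $T_d$ by $\Gamma_2=2H_r(T_d)$. We
choose $T_d=240$~GeV, which means $|g_{2\mu}|=5.3\times10^{-9}$. Inverse decays are
negligible, and the comoving charge per unit of initial entropy obeys
\begin{equation}
\frac{dN_X}{dx}=\epsilon Y_2e^{-x}-\frac{\Gamma_W}{\Gamma_2}N_X .
\end{equation}
The final baryon-to-entropy ratio is
\begin{equation}
Y_B=\frac{c\,\epsilon\,\kappa\,Y_2}{\mathcal{D}},\quad
\kappa=\int_0^{x_{sph}}\!dx\,\exp\Big(-x-\int_x^{x_{sph}}\frac{\Gamma_W}{\Gamma_2}dx'\Big),
\quad\mathcal{D}=1+MY_2\int_0^\infty\frac{e^{-x}dx}{T(x)},\label{YB}
\end{equation}
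where $\mathcal{D}$ accounts for the entropy $M/T$ released by each decay.

The temperature can be bounded whether or not $N_2$ comes to dominate the energy
density. For any mixture of radiation and matter, $1/(2t)\leq H\leq2/(3t)$. The
scale factor then satisfies $a(t')/a(t)\geq t'/t$ for $t'<t$. The radiation
produced by the decays alone gives
$\rho_r/\rho_{N_2}\geq\int_0^xe^{x-x'}(x'/x)\,dx'\geq x/2$. Hence
$H^2x/(x+2)\leq H_r^2\leq H^2$, or
\begin{equation}
\frac{1}{(x^2+2x)^{1/4}}\leq\frac{T(x)}{T_d}\leq\Big(\frac{4}{3x}\Big)^{1/2}.\label{Tx}
\end{equation}
The upper bound gives $T\leq400$~GeV for $x\geq0.48$. Inserting it in (\ref{GW}),
the washout exponent for these decays is at most $\frac43(400/546)^7=0.151$. The
lower bound gives $T\geq T_{sph}$ for $x\leq2.45$. The integrand of $\kappa$ is
positive, so we may keep only this interval:
\begin{equation}
\kappa\geq e^{-0.151}\big(e^{-0.48}-e^{-2.45}\big)>0.45 .
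\end{equation}
Jensen's inequality gives $\int_0^\infty e^{-x}(x^2+2x)^{1/4}dx\leq4^{1/4}$, and
hence $\mathcal{D}\leq1+\sqrt2MY_2/T_d$. Combining these bounds, we arrive at our
main result,
\begin{equation}
Y_B=-Y_B^{max}\sin\phi,\qquad
Y_B^{max}\gtrsim\frac{1.9\times10^{-6}\,Y_2}{1+1.8\times10^3\,Y_2}.\label{main}
\end{equation}
For every $Y_2\geq6\times10^{-5}$, this exceeds the observed value
$Y_B=8.7\times10^{-11}$ \cite{Planck}. The phase $\phi$ enters neither the neutrino
fit nor the relic density, so it can be chosen to reproduce the observed sign and
size. If $N_2$ decoupled from the plasma while relativistic, then
$Y_2=3.6\times10^{-3}$ and $Y_B^{max}\gtrsim9\times10^{-10}$. In that case there is
a factor of ten in reserve against higher-order corrections.

The initial population is an assumption. The coupling $g_{2\mu}$ alone would
produce only $Y_2\sim10^{-2}\,\Gamma_2/H_r(M)\sim10^{-8}$, which is insufficient.
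However, a very weak additional interaction is enough. Consider the operator
$N_2N_2|\Phi|^2/(2\Lambda)+\mathrm{h.c.}$ It respects the approximate symmetry
$N_2\to-N_2$ that protects the smallness of $g_{2\mu}$, so it does not make $N_2$
decay. At high energy each of the two Higgs components annihilates to $N_2N_2$
with the cross section $1/(16\pi\Lambda^2)$. With Boltzmann statistics, the
production rate per volume is $T^6/(4\pi^5\Lambda^2)$. For a reheating temperature
$T_R$ above $M$, this integrates to
\begin{equation}
Y_2\simeq9\times10^{-7}\,\frac{M_{Pl}T_R}{\Lambda^2}.
\end{equation}
Thus $T_R=500$~TeV and $\Lambda\simeq2\times10^{11}$~GeV already give
$Y_2\sim10^{-4}$.

\section{Vacuum Stability \& Phenomenology}

In view of \cite{HKV}, we check that the benchmark is consistent up to $m_{N_3}$.
The Higgs quartic is positive in this range. With positive portals, the potential
is bounded from below if $\eta_{1,2}>0$ and
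$\Sigma\equiv\sqrt{\eta_1\eta_2}+\eta_{12}-|\lambda_S|/2>0$. Between $m_{S_1}$ and
$m_{N_3}$, and without the small gauge and portal terms, the one-loop functions
$\beta=16\pi^2d/d\ln\mu$ are \cite{HKV}
\begin{align}
\beta_{\eta_1}&=10\eta_1^2+2\eta_{12}^2+\tfrac12|\lambda_S|^2+4\eta_1\|h\|^2-2\|h\|^4,
\nonumber\\
\beta_{\eta_2}&=10\eta_2^2+2\eta_{12}^2+\tfrac12|\lambda_S|^2+4\eta_2|g_{1\tau}|^2
-4|g_{1\tau}|^4,\nonumber\\
\beta_{\eta_{12}}&=\eta_{12}\big(4\eta_1+4\eta_2+4\eta_{12}+2\|h\|^2+2|g_{1\tau}|^2\big)
+2|\lambda_S|^2,\nonumber\\
\beta_{\lambda_S}&=\lambda_S\big(2\eta_1+2\eta_2+8\eta_{12}+2\|h\|^2+2|g_{1\tau}|^2\big),
\qquad\beta_{\|h\|^2}=3\|h\|^4 .
\end{align}
We define the couplings at $\mu_0=\sqrt{m_{S_1}m_{N_3}}$, and take
$\eta_1=\eta_2=2$ and $\eta_{12}=1$. The interval is $|\ln(\mu/\mu_0)|\leq1.35$.
In the leading-logarithm approximation the couplings range over
\begin{equation}
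(\eta_1,\eta_2,\eta_{12},\lambda_S,\|h\|^2)
=(2,\,2,\,1,\,4,\,6.7)\pm(0.13,\,0.46,\,0.57,\,1.1,\,1.1),
\end{equation}
with correlated signs. They remain within the perturbativity limits of
\cite{HKV}, and $\Sigma>0.6$. Below $m_{S_1}$, the coupling $\eta_2$ cannot turn
negative as the scale decreases, because $\beta_{\eta_2}<0$ at $\eta_2=0$. We make
no claim about scales far above $m_{N_3}$, where couplings of this size call for a
completion of the model. As in \cite{SST2}, the lightness of $S_2$ requires a
tuning of its mass parameter.

The scalar $S_2^\pm$ decays promptly to $\tau^\pm N_1$ and resembles a right-handed
stau. The ATLAS limit on such a particle reaches 350~GeV when the neutral state
is massless \cite{ATLAS}, but does not cover the 40~GeV mass gap of (\ref{BM}). An
$e^+e^-$ collider at 500~GeV would produce $S_2$ in pairs and could measure both
masses. Eliminating $g_{1\tau}$ and $h_{\mu\tau}/m_{S_1}$ from (\ref{fit}),
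(\ref{meg}) and (\ref{sig}) at the observed relic density gives, for our neutrino
parameters,
\begin{equation}
B(\mu\to e\gamma)\simeq\frac{3\times10^{-3}~\mathrm{GeV}^4}{|\lambda_S|^2}\,
\frac{m_{N_1}^4+m_{S_2}^4}{(m_{N_1}^2+m_{S_2}^2)^4}.
\end{equation}
The two masses and the $\mu\to e\gamma$ rate would therefore determine
$|\lambda_S|$, the coupling that sets the branching ratio (\ref{B4}).

\section{Conclusion}

We have shown that the KNT model does not need a fourth RH neutrino or extra
scalars to generate the baryon asymmetry, provided that $N_2$ starts with at
least about $2\%$ of the relativistic thermal abundance. The lightest RH neutrino
is the DM, and together with the heaviest one it produces the neutrino masses.
The intermediate one is long-lived, and its four-body decays create $B-L$ after
the washout has ended and before the sphalerons decouple. The point (\ref{BM})
fits the oscillation data, gives $\Omega_{N_1}h^2\simeq0.12$ and
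$B(\mu\to e\gamma)=2.3\times10^{-14}$, and reaches the observed asymmetry according
to (\ref{main}). It needs neither degenerate RH neutrinos nor a first-order phase
transition. Whether three RH neutrinos can also succeed when their abundances
come only from the renormalizable couplings remains open.

\end{document}
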